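\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}
\setenumerate{leftmargin=*}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\clJ}{\overline{J}}
\newcommand{\mt}{\tilde{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ta}{\mathrm{ta}}
\newcommand{\no}{\mathrm{no}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\div}{\operatorname{div}}
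\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Regularity for Maxwell equations: a short proof]{A short proof of the
regularity theorem for nonautonomous Maxwell equations with perfectly conducting
boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L50, 35Q61}
\keywords{Maxwell equations, perfect conductor, characteristic boundary,
regularity, Lie derivative}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Spitz's theorem on $H^m$-solutions of
linear Maxwell equations with time-dependent Sobolev coefficients and
inhomogeneous perfect conductor boundary conditions, including the precise
dependence of the constants on the coefficients. A single induction on $m$,
carried out on the domain itself, yields existence and estimates together.
Tangential derivatives come from flows that commute with the curl, and the full
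gradient is then given by an explicit formula. In the induction neither the
coefficients nor the data are smoothed. The underlying $L^2$-theory is proved
as well.
\end{abstract}

\maketitle

\section{Introduction and main result}
\label{SecIntro}

Maxwell equations with material laws depending on time and space appear when one
linearizes the equations of nonlinear optics, and the local theory of the
nonlinear problem is built on their regularity, see~\cite{SpitzQuasilinear}. A
perfectly conducting boundary is characteristic for this system, and at such a
boundary solutions of general symmetric hyperbolic systems can lose normal
derivatives~\cite{Gues,MajdaOsher}. Spitz~\cite{Spitz} proved that no loss
occurs for Maxwell equations. The purpose of this note is a simpler proof of his
theorem.

Let $G\subset\R^3$ be a domain with compact boundary $\Gamma$ and outer unit
normal $\nu$, and let $J=(0,T)$. For $u=(u_E,u_H)$ with values in
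$\R^3\times\R^3$ we set
\[
 Mu=(-\curl u_H,\curl u_E),\qquad Bu=u_E\times\nu .
\]
We study the initial boundary value problem
\begin{equation}\label{IBVP}
\left\{\begin{aligned}
 Lu:=A\partial_tu+Mu+Du&=f &&\text{in } J\times G,\\
 Bu&=g &&\text{on } J\times\Gamma,\\
 u(0)&=u_0 &&\text{in } G,
\end{aligned}\right.
\end{equation}
with real $6\times6$-matrices $A(t,x)$ and $D(t,x)$, where $A$ is symmetric and
positive definite. A medium with permittivity $\epsilon$, permeability $\mu$ and
conductivity $\sigma$ corresponds to $A=\operatorname{diag}(\epsilon,\mu)$ and
$D=\operatorname{diag}(\partial_t\epsilon+\sigma,\partial_t\mu)$, but no block
structure is assumed.

We write $\|\cdot\|_k$ for the norm of $H^k(G)$, and $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(G)$. With
multi-indices $\alpha\in\N_0^4$ referring to time and space, we put
\[
 |v(t)|_k=\sum_{|\alpha|\le k}\|\partial^\alpha v(t)\|,\qquad
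 [a(t)]_l=\|a(t)\|_{L^\infty(G)}+\sum_{1\le|\alpha|\le l}\|\partial^\alpha a(t)\| .
\]
For $l\ge2$, the coefficient space $F_l$ consists of the functions $a$ for which
$\|a\|_{F_l}=\operatorname{ess\,sup}_{t\in J}[a(t)]_l$ is finite. Solutions and
boundary values are taken from
\[
 G_m=\bigcap_{j=0}^mC^j(\clJ,H^{m-j}(G)),\qquad
 E_m=\bigcap_{j=0}^mH^j(J,H^{m+\frac12-j}(\Gamma)).
\]
For $\gamma>0$ we use the weighted norms
\begin{gather*}
 \|u\|_{G_{m,\gamma}}=\sup_{t\in J}e^{-\gamma t}|u(t)|_m,\qquad
 \|f\|_{H^m_\gamma}^2=\int_Je^{-2\gamma t}|f(t)|_m^2\,dt,\\
 \|g\|_{E_{m,\gamma}}^2=\sum_{j=0}^m\int_Je^{-2\gamma t}
 \|\partial_t^jg(t)\|_{H^{m+1/2-j}(\Gamma)}^2\,dt .
\end{gather*}
The differential equation prescribes the values $S_p$ of $\partial_t^pu(0)$
through $S_0=u_0$ and
\begin{equation}\label{EqSp}
 A(0)S_{p+1}=\partial_t^pf(0)-MS_p
 -\sum_{i=1}^p\binom pi\partial_t^iA(0)S_{p+1-i}
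 -\sum_{i=0}^p\binom pi\partial_t^iD(0)S_{p-i}
\end{equation}
for $0\le p\le m-1$. The compatibility conditions of order $m$ are
\begin{equation}\label{EqCC}
 BS_p=\partial_t^pg(0)\quad\text{on }\Gamma\quad\text{for }0\le p\le m-1 .
\end{equation}

\begin{theorem}\label{TheoremMain}
Let $m\in\N_0$, $\mt=\max\{m,3\}$, $\eta>0$, $r\ge r_0>0$, and $0<T<T'$. Let $G$
have a compact $C^{\mt+2}$-boundary. Assume that $A,D\in F_{\mt}$ satisfy
$A=A^{\mathsf T}\ge\eta$ and
\[
 \|A\|_{F_{\mt}},\ \|D\|_{F_{\mt}}\le r,\qquad
 [A(0)]_{\mt-1},\ [D(0)]_{\mt-1}\le r_0 .
\]
Let $f\in H^m(J\times G)$, $u_0\in H^m(G)$, and $g\in E_m$ with $g\cdot\nu=0$
fulfill~\eqref{EqCC}. Then~\eqref{IBVP} has exactly one solution $u\in G_m$, and
\begin{align*}
 \|u\|_{G_{m,\gamma}}^2\le{}&(C_{m,0}+TC_m)\Big(\sum_{j=0}^{m-1}
 \|\partial_t^jf(0)\|_{m-1-j}^2+\|g\|_{E_{m,\gamma}}^2+\|u_0\|_m^2\Big)
 +\frac{C_m}{\gamma}\|f\|_{H^m_\gamma}^2
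\end{align*}
for all $\gamma>0$. Apart from $G$ and $m$, the constant $C_{m,0}$ depends only
on $(\eta,r_0)$ and the constant $C_m$ only on $(\eta,r,T')$.
\end{theorem}

\begin{rem}
\begin{enumerate}
\item This statement contains Theorem~1.1 of~\cite{Spitz}. Our norms are
equivalent to the ones used there, since $H^2(G)\hookrightarrow L^\infty(G)$
gives $F_l\hookrightarrow W^{1,\infty}(J\times G)$ for $l\ge3$. We do not need
the assumption of~\cite{Spitz} that $A$ and $D$ have limits at infinity. The
lower bound on $\gamma$ and the factor $e^{mC_1T}\ge1$ in the estimate there can
be omitted.
\item The condition $g\cdot\nu=0$ is forced by $g=u_E\times\nu$ and is tacit
in~\cite{Spitz}. An initial time $t_0\ne0$ is handled by translation, with the
weight read as $e^{-\gamma(t-t_0)}$.
\end{enumerate}
\end{rem}

The proof in~\cite{Spitz} starts from Eller's $L^2$-theorem~\cite{Eller} and
refers to the thesis~\cite{SpitzThesis} for a number of steps. It transfers the
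$H^m$-problem to a half-space and derives a priori estimates there. Regularity
is then obtained separately, by shifted mollifiers in the normal direction,
H\"ormander's weighted norms in the tangential directions, and a fixed point
argument in time. This requires smooth coefficients. So the coefficients are
approximated, the initial value is corrected to restore~\eqref{EqCC}, and time
continuity is recovered after a weak limit. The presentation
in~\cite{SchnaubeltNotes} and the extension in~\cite{SchnaubeltSpitz} follow
this approach, and we are not aware of a different proof of the theorem.

We replace these steps by one induction on $G$ itself, given in
Section~\ref{SecRegularity}. The term $Du$ is a perturbation, so let $D=0$. The
theorem of order $m-1$, applied to the differentiated problem, gives
$\partial_tu\in G_{m-1}$. We next pull $u$ back, as a pair of one-forms, by the
flow of a vector field tangent to $\Gamma$. This preserves the operator $M$ and
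the boundary condition. The resulting error involves only $\partial_tu$, which
is already controlled, and hence the difference quotients converge in $G_{m-1}$.
Finally, linear algebra expresses $\nabla\partial_tu$ through known quantities,
and an integration in time gives the formula~\eqref{EqGradient} for $\nabla u$.

Section~\ref{SecSpaces} collects the preliminaries. Section~\ref{SecLtwo} proves
the case $m=0$ with the required constants, so that we do not have to
quote~\cite{Eller}; only there do we flatten the boundary. Besides basic facts
on Sobolev spaces and $H(\curl)$, the one result we use without proof is the
classical commutator estimate~\eqref{EqCalderon}.

Several ideas come from earlier work. From~\cite{Spitz} we take the order of the
three steps, the device of solving the differentiated problem and integrating
back, and the use of the divergence for the two components of the normal
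derivative which $M$ does not see. Time derivatives are combined with div-curl
estimates in~\cite{BurqSchippa,LPS}. Commuting Maxwell equations with Lie
derivatives is a standard tool in relativity, see e.g.~\cite{CK}. The result of
Section~\ref{SecLtwo} is due to Eller, and the methods used there are classical:
Yosida approximation for a special case of Kato's theory~\cite{Kato}, a Rellich
type identity followed by transposition as in~\cite{LLT}, and a splitting of the
boundary frequencies as for the Neumann problem of the wave
equation~\cite{Miyatake}.

\textbf{Notation:} Constants may change from line to line. Those called $C$
depend only on $G$ and $m$. Constants $K_0$ may also depend on $(\eta,r_0)$, and
constants $K$ on $(\eta,r,T')$. By $\kappa$ we denote any constant of the form
$K_0+TK$. Sums and products of such constants, as well as $e^{TK}$, are bounded
by a constant $\kappa$, and $\kappa\le K$. Integration in time gives
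\begin{equation}\label{EqR}
 [A(t)]_{\mt-1}\le R:=r_0+CTr\qquad\text{for }t\in\clJ .
\end{equation}
A constant $c(\eta,R)$ which increases with $R$ is also bounded by some
$\kappa$. Indeed, the cases $Tr\le1$ and $Tr>1$ show that
$c(\eta,R)\le c(\eta,r_0+C)+Tr\,c(\eta,r+CT'r)$. We put $L_0=A\partial_t+M$ and
$\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

\section{Function spaces, compatibility conditions, and changes of variables}
\label{SecSpaces}

We begin with the product estimates.

\begin{lem}\label{LemmaProducts}
Let $l\ge2$ and $0\le k\le l$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $k\le\min\{i,j\}$ and $i+j\ge k+2$, then $\|vz\|_k\le C\|v\|_i\|z\|_j$.
\item We have $|(av)(t)|_k\le C[a(t)]_l|v(t)|_k$ and
$\|(av)(t)\|_k\le C[a(t)]_l\|v(t)\|_k$.
\item If $\Theta$ is smooth near a compact set containing the values of $a$,
then $[\Theta(a)(t)]_l$ is bounded in terms of $\Theta$, this set, and
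$[a(t)]_l$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k=0$, part~(a) follows from $H^2(G)\hookrightarrow L^\infty(G)$ and
$H^1(G)\hookrightarrow L^4(G)$. The product rule gives the general case. In~(b),
a term $\partial^\alpha a\,\partial^\beta v$ with $\alpha\ne0$ and
$|\alpha|+|\beta|\le k$ has its factors in $H^{l-|\alpha|}(G)$ and
$H^{k-|\beta|}(G)$, so that~(a) applies. In~(c), the chain rule produces bounded
functions times products $\partial^{\alpha_1}a\cdots\partial^{\alpha_n}a$ with
$\alpha_i\ne0$ and $\sum|\alpha_i|\le l$. These belong to $L^2(G)$ because
$H^{l-i}\cdot H^{l-j}\subset H^{l-i-j}$ for $i+j\le l$ by~(a).
\end{proof}

For $l\ge2$ we also note that $[a(t)]_l\le C|a(t)|_l$. If $a\in F_{l+1}$, then
its first derivatives belong to $F_l$, and $a$ is Lipschitz in time with respect
to $[\,\cdot\,]_l$. Moreover, $H^m(J\times G)\hookrightarrow G_{m-1}$ for
$m\ge1$.

Let $\cH=\{v\in L^2(G)^6\colon Mv\in L^2(G)^6\}$ and
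$\cD=\{v\in\cH\colon Bv=0\}=H_0(\curl)\times H(\curl)$. We recall
from~\cite[Chapter~IX]{DautrayLions} that fields in $H(\curl)$ have tangential
traces in $H^{-1/2}(\Gamma)$ and that $M$ with domain $\cD$ is skew-adjoint. The
form
\[
 \omega(z,v)=\langle Mz,v\rangle+\langle z,Mv\rangle,\qquad z,v\in\cH,
\]
thus vanishes on $\cD\times\cD$. For $z\in H^1(G)$, Green's formula reads
\begin{equation}\label{EqGreen}
 \omega(z,v)=\int_\Gamma\big((\nu\times z_E)\cdot v_H-(\nu\times z_H)\cdot v_E\big),
\end{equation}
where the integral is the duality pairing with the tangential traces of $v$.

It is convenient to represent $g$ by a function on $G$. Let $\mathcal E$ be a
right inverse of the trace which is bounded from $H^{k-1/2}(\Gamma)$ to $H^k(G)$
for $1\le k\le m+1$, and set $w=(\mathcal E(\nu\times g),0)$. Then $Bw=g$, and
$w$ belongs to
\[
 W_m=\bigcap_{j=0}^mH^j(J,H^{m+1-j}(G)),\qquad
 \|w\|_{m,t}^2:=\sum_{j=0}^m\int_0^t\|\partial_t^jw\|_{m+1-j}^2\,ds .
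\]
As $\mathcal E$ acts at fixed time, we have
\begin{equation}\label{EqLift}
 \|w\|_{m,t}\le Ce^{\gamma t}\|g\|_{E_{m,\gamma}}\qquad\text{for }t\in\clJ,\ \gamma>0 .
\end{equation}
From now on $w$ may be any element of $W_m$. A \emph{solution} for the operator
$L$ and the data $(f,w,u_0)$ is a function $u\in G_0$ such that
\begin{equation}\label{EqWeak}
\begin{gathered}
 \int_0^t(u-w)\,ds\in\cD,\\
 A(t)u(t)+M\int_0^tu\,ds=A(0)u_0+\int_0^t\big(f+(\partial_tA-D)u\big)\,ds
\end{gathered}
\end{equation}
for all $t\in\clJ$. This is the usual weak form of~\eqref{IBVP} with $g=Bw$,
integrated in time. For $u\in H^1(J,L^2(G))\cap L^2(J,\cH)$ it is equivalent
to~\eqref{IBVP} in the literal sense.

We next put~\eqref{EqCC} in a form suited to induction. We call
$(f,w,u^*)\in H^m(J\times G)\times W_m\times G_m$ a \emph{compatible triple of
order $m$} for $L$ if
\begin{equation}\label{EqTriple}
 \partial_t^p(Lu^*-f)(0)=0\quad\text{and}\quad\partial_t^p(u^*-w)(0)\in\cD
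 \qquad\text{for }0\le p\le m-1 .
\end{equation}
There is no condition if $m=0$. Every solution $u^*\in G_m$ forms a compatible
triple with its data $f\in H^m(J\times G)$ and $w\in W_m$.

\begin{lem}\label{LemmaTriple}
Under the assumptions of Theorem~\ref{TheoremMain} there is a function
$u^*\in G_m$ with $u^*(0)=u_0$ such that $(f,w,u^*)$ is compatible of order $m$
for $L$ and
\[
 |u^*(0)|_m\le K_0\Big(\|u_0\|_m+\sum_{j=0}^{m-1}\|\partial_t^jf(0)\|_{m-1-j}\Big).
\]
\end{lem}

\begin{proof}
By induction, $\|S_p\|_{m-p}$ is bounded by the right-hand side. To see this,
estimate~\eqref{EqSp} in $H^{m-p-1}(G)$, using Lemma~\ref{LemmaProducts}(a) for
the terms with $i\ge1$, and parts~(b) and~(c) for $D(0)$ and $A(0)^{-1}$. Extend
$S_p$ to an element of $H^{m-p}(\R^3)$, take $\psi\in C_c^\infty(\R)$ equal to
$1$ near $0$, and define $u^*$ by its spatial Fourier transform
\[
 \widehat{u^*}(t,\xi)=\psi(t\langle\xi\rangle)\sum_{p=0}^m\frac{t^p}{p!}\,\widehat{S_p}(\xi).
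\]
Since $|\partial_t^j(t^p\psi(t\langle\xi\rangle))|\le C\langle\xi\rangle^{j-p}$,
we have $u^*\in G_m$. Also $\partial_t^pu^*(0)=S_p$ for $p\le m$, so
that~\eqref{EqTriple} restates~\eqref{EqSp} and~\eqref{EqCC}.
\end{proof}

Finally, let $\Psi$ be an orientation preserving $C^2$-diffeomorphism between
open subsets of $\R^3$, with Jacobian matrix $\Psi'$. Letting $3\times3$-matrices
act on both halves of $\R^6$, we define
\begin{gather*}
 \Psi^*v=(\Psi')^{\mathsf T}(v\circ\Psi),\qquad
 \Psi^\sharp v=\det(\Psi')\,(\Psi')^{-1}(v\circ\Psi),\\
 A_\Psi=\det(\Psi')\,(\Psi')^{-1}(A\circ\Psi)(\Psi')^{-\mathsf T}.
\end{gather*}
The first two maps are the pull-backs of one-forms and of two-forms. They
satisfy
\begin{equation}\label{EqPullback}
 M\Psi^*v=\Psi^\sharp Mv,\qquad \Psi^\sharp(Av)=A_\Psi\Psi^*v,\qquad
 \langle\Psi^*v,\Psi^\sharp z\rangle=\langle v,z\rangle .
\end{equation}
The first identity says that pull-back commutes with the exterior derivative,
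see~\cite[Section~3.9]{Monk}. The second is immediate, and the third is the
substitution rule. In particular, $\omega(\Psi^*z,\Psi^*v)=\omega(z,v)$, each
side being computed on its own domain.

\section{A priori estimates and wellposedness in \texorpdfstring{$L^2$}{L2}}
\label{SecLtwo}

In this section $D=0$, and $A$ is as in Theorem~\ref{TheoremMain}. We only use
that $\eta\le A\le R$ and $\|A\|_{W^{1,\infty}}\le Cr$. We extend $A$ by $A(0)$
to $t<0$ and by $A(T)$ to $t>T$. The homogeneous boundary condition is treated
first.

\begin{lem}\label{LemmaHomogeneous}
Let $t_1\in\clJ$, $\phi_1\in\cD$, and $f\in W^{1,\infty}(\R,L^2(G))$. Then there
is a function
$\phi\in W^{1,\infty}_{\mathrm{loc}}(\R,L^2(G))\cap L^\infty_{\mathrm{loc}}(\R,\cD)$
with $L_0\phi=f$ and $\phi(t_1)=\phi_1$. If $f=0$, it satisfies
$\|\phi(t)\|\le\kappa\|\phi_1\|$ for all $t\in\R$.
\end{lem}

\begin{proof}
The operators $M_\epsilon=M(I-\epsilon^2M^2)^{-1}$ are bounded and skew-adjoint,
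and $M_\epsilon z\to Mz$ as $\epsilon\to0$ for $z\in\cD$. Let $\phi_\epsilon$
solve the ordinary differential equation
$A\partial_t\phi_\epsilon+M_\epsilon\phi_\epsilon=f$ in $L^2(G)$ with
$\phi_\epsilon(t_1)=\phi_1$. With $\psi_\epsilon=\partial_t\phi_\epsilon$ we have
\begin{align*}
 \tfrac{d}{dt}\langle A\phi_\epsilon,\phi_\epsilon\rangle
 &=\langle(\partial_tA)\phi_\epsilon,\phi_\epsilon\rangle+2\langle f,\phi_\epsilon\rangle,\\
 \tfrac{d}{dt}\langle A\psi_\epsilon,\psi_\epsilon\rangle
 &=-\langle(\partial_tA)\psi_\epsilon,\psi_\epsilon\rangle+2\langle\partial_tf,\psi_\epsilon\rangle,
\end{align*}
and $\psi_\epsilon(t_1)$ is bounded as $\epsilon\to0$. By Gronwall's inequality,
a subsequence of $\phi_\epsilon$ has a weak$^*$ limit $\phi$ in
$W^{1,\infty}_{\mathrm{loc}}(\R,L^2(G))$. For almost every $t$ it satisfies
$\langle f-A\partial_t\phi,z\rangle=-\langle\phi,Mz\rangle$ for all $z\in\cD$.
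As $M$ is skew-adjoint, this means $\phi(t)\in\cD$ and $L_0\phi=f$. For $f=0$
the first identity gives
$\eta\|\phi(t)\|^2\le Re^{CrT/\eta}\|\phi_1\|^2$, since $\partial_tA$ vanishes
outside $J$.
\end{proof}

To admit boundary values in $L^2(J,H^{1/2}(\Gamma))$ we need a trace estimate.
It uses the commutator theorem of Calder\'on~\cite{Calderon} and
Coifman--Meyer~\cite{CoifmanMeyer}, see also~\cite[Section~3.6]{Taylor}. Let
$p\in C^\infty(\R^3)$ satisfy
$|\partial^\alpha p(\zeta)|\le c_\alpha\langle\zeta\rangle^{1-|\alpha|}$ for all
$\alpha$, and let $\Op(p)$ be the Fourier multiplier with symbol $p$. Then
\begin{equation}\label{EqCalderon}
 \|\Op(p)(av)-a\Op(p)v\|_{L^2(\R^3)}\le c_p\|a\|_{W^{1,\infty}(\R^3)}\|v\|_{L^2(\R^3)} .
\end{equation}
On the half-space $\R^3_+=\{x_3>0\}$ we split vectors into
$u_\ta=(u_1,u_2,u_4,u_5)$ and $u_\no=(u_3,u_6)$. No boundary condition is
imposed in the next lemma.

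\begin{lem}\label{LemmaTrace}
Let $\Omega=\R\times\R^3_+$. Take a symmetric $A\in W^{1,\infty}(\Omega)$ with
$\eta\le A\le R$ and a number
$\lambda\ge\max\{1,\|\nabla_{t,x}A\|_{L^\infty}\}$. Let
$u,\partial_tu,Mu\in L^2(\Omega)$ and $F=\partial_t(Au)+Mu$. Then
\[
 \|u_\ta|_{x_3=0}\|_{L^2(\R,H^{-1/2}(\R^2))}^2
 \le c(\eta,R)\big(\lambda\|u\|_{L^2(\Omega)}^2+\lambda^{-1}\|F\|_{L^2(\Omega)}^2\big).
\]
\end{lem}

\begin{proof}
I) Replacing $(t,x)$ by $(t,x)/\lambda$ in $u$ and $A$ multiplies $\|u\|_{L^2}^2$
by $\lambda^4$, $\|F\|_{L^2}^2$ by $\lambda^2$, and the left-hand side by at
least $\lambda^3$. We may thus assume $\lambda=1$. We write
$N=\|u\|_{L^2}+\|F\|_{L^2}$, and $c$ for constants depending on $\eta$ and $R$.
Let $\zeta=(\tau,\xi)$ be the Fourier variable of $(t,x_1,x_2)$ and
$\|\cdot\|_{(s)}$ the norm of $L^2(\R_+,H^s(\R^3))$, where $x_3\in\R_+$.

Fix an even function $\psi\in C^\infty(\R,[0,1])$ which vanishes on $[-1,1]$ and
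equals $1$ outside $[-2,2]$. For a number $k=k(\eta,R)\ge1$ chosen in step~III),
set $\chi(\zeta)=\psi(\tau/(k\langle\xi\rangle))$. This is a symbol of order
$0$, and $\chi_1=\chi/(\mathrm{i}\tau)$ is a symbol of order $-1$.

The equation expresses $\partial_3u_\ta$ through $F$, $\partial_t(Au)$,
$\partial_1u$, and $\partial_2u$. Hence
\[
 \|u_\ta|_{x_3=0}\|_{H^{-1/2}(\R^3)}^2\le2\|u_\ta\|_{(0)}\|\partial_3u_\ta\|_{(-1)}\le cN^2 .
\]
On the support of $1-\chi$ we have $\langle\zeta\rangle\le c\langle\xi\rangle$.
So the claimed estimate holds for $\Op(1-\chi)u$. It remains to bound the trace
of $v_\ta$ in $L^2(\R^3)$, where $v=\Op(\chi)u$.

II) We set $b=-\Op(\chi_1)Mu$. Then $v$ and $b$ belong to
$L^2(\R_+,H^1(\R^3))$, we have $\partial_tb+Mv=0$, and both halves of $b$ are
divergence free. Moreover,
\[
 e:=b-Av=\Op(\chi)(Au)-A\Op(\chi)u-\Op(\chi_1)F .
\]
We apply~\eqref{EqCalderon} for fixed $x_3$ to the symbols
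$\mathrm{i}\zeta_j\chi$ and obtain $\|e\|_{(1)}\le cN$. In particular,
$\|v\|_{(0)}+\|b\|_{(0)}\le cN$. The equations for $v$ and $b$ read
\begin{equation}\label{EqSideways}
\begin{aligned}
 \partial_3v_1&=\partial_1v_3-\partial_tb_5,&\qquad
 \partial_3v_4&=\partial_1v_6+\partial_tb_2,\\
 \partial_3v_2&=\partial_2v_3+\partial_tb_4,&
 \partial_3v_5&=\partial_2v_6-\partial_tb_1,\\
 \partial_3b_3&=-\partial_1b_1-\partial_2b_2,&
 \partial_3b_6&=-\partial_1b_4-\partial_2b_5,
\end{aligned}
\end{equation}
together with $\partial_tb_3=\partial_1v_5-\partial_2v_4$ and
$\partial_tb_6=\partial_2v_1-\partial_1v_2$. Since $|\xi|\le|\tau|/k$ on the
support of $\chi$, the last two equations give
\begin{equation}\label{EqSmallNormal}
 \|b_\no\|_{L^2(\R^3)}\le k^{-1}\|v_\ta\|_{L^2(\R^3)}\qquad\text{for each }x_3\ge0 .
\end{equation}

III) We now derive an energy estimate with $x_3$ in the role of time. Put
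$y=(v_\ta,b_\no)$ and $y^*=(b_\ta,-v_\no)$. System~\eqref{EqSideways} has the
form $\partial_3y=\cN y^*$, where $\cN$ is a linear combination of $\partial_t$,
$\partial_1$, $\partial_2$ with constant symmetric matrices as coefficients.
Thus $y\in H^1(\Omega)$, and $\cN$ is skew-symmetric on $H^1(\R^3)$. With
respect to the splitting into $\ta$ and $\no$, we write
\[
 A=\begin{pmatrix}a_1&a_2\\a_2^{\mathsf T}&a_3\end{pmatrix},\qquad
 V=\begin{pmatrix}a_1-a_2a_3^{-1}a_2^{\mathsf T}&a_2a_3^{-1}\\
 a_3^{-1}a_2^{\mathsf T}&-a_3^{-1}\end{pmatrix}.
\]
The symmetric matrix $V$ maps $(v_\ta,(Av)_\no)$ to $((Av)_\ta,-v_\no)$.
Therefore $Vy=y^*-\tilde e$ with $\tilde e=(e_\ta,0)-V(0,e_\no)$, and
$\|\tilde e\|_{(1)}\le cN$. Using $\int_\Omega y^*\cdot\cN y^*=0$, we compute
\begin{align*}
 \int_{\{x_3=0\}}Vy\cdot y
 &=-\int_\Omega\big((\partial_3V)y\cdot y+2(y^*-\tilde e)\cdot\cN y^*\big)\\
 &=-\int_\Omega\big((\partial_3V)y\cdot y+2\,\cN\tilde e\cdot y^*\big)\le cN^2 .
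\end{align*}
The upper left block of $V$ is a Schur complement of $A$ and hence at least
$\eta$. By~\eqref{EqSmallNormal}, the left-hand side is thus at least
$(\eta-3\|V\|_{L^\infty}/k)\|v_\ta|_{x_3=0}\|_{L^2(\R^3)}^2$. As
$\|V\|_{L^\infty}$ is bounded in terms of $\eta$ and $R$ alone, we can choose
$k$ such that this factor is at least $\eta/2$.
\end{proof}

\begin{cor}\label{CorTrace}
Let $\phi$ be given by Lemma~\ref{LemmaHomogeneous} with $f=0$. For $w\in W_0$
and $t\in\clJ$ we then have
\[
 \int_0^t|\omega(w,\phi)|\,ds\le\kappa\|w\|_{0,t}\|\phi_1\| .
\]
\end{cor}

\begin{proof}
Choose finitely many orientation preserving charts $\Psi_i$ from the unit ball
onto open sets $O_i$, mapping the upper half-ball onto $O_i\cap G$, and
functions $\theta_i\in C_c^\infty(O_i)$ with $\sum\theta_i^2=1$ on $\Gamma$. By
means of a cutoff we interpolate between $A_{\Psi_i}$ and the identity matrix.
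This gives a symmetric matrix $A_i$ on $\R\times\R^3_+$ which equals $A_{\Psi_i}$
near the support of $\theta_i\circ\Psi_i$, satisfies
$C^{-1}\min\{\eta,1\}\le A_i\le C(1+R)$, and has Lipschitz constant at most
$\lambda:=C(1+r)$.

Let $\vartheta(t)=\max\{0,1-\lambda\operatorname{dist}(t,J)\}$ and
$u_i=\Psi_i^*(\vartheta\theta_i\phi)$, extended by zero. Because of
$L_0\phi=0$ and~\eqref{EqPullback},
\[
 F_i:=\partial_t(A_iu_i)+Mu_i
 =\Psi_i^\sharp\big(\theta_i\,\partial_t(\vartheta A)\phi
 +\vartheta\,(M(\theta_i\phi)-\theta_iM\phi)\big).
\]
So $\|u_i(t)\|_{L^2}+\lambda^{-1}\|F_i(t)\|_{L^2}\le\kappa\|\phi_1\|$, and these
functions vanish outside a time interval of length $T+2/\lambda$.
Lemma~\ref{LemmaTrace} now bounds the trace of $(u_i)_\ta$ in
$L^2(\R,H^{-1/2}(\R^2))$ by
$\kappa(\lambda T+2)^{1/2}\|\phi_1\|\le\kappa\|\phi_1\|$. On $J$ we have
\[
 \omega(w,\phi)=\sum_i\omega(\theta_iw,\theta_i\phi)=\sum_i\omega(\Psi_i^*(\theta_iw),u_i),
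\]
and the assertion follows from~\eqref{EqGreen} on the half-space.
\end{proof}

\begin{prop}\label{PropLtwo}
Let $f\in L^2(J\times G)$, $w\in W_0$, and $u_0\in L^2(G)$. Then there is a
unique solution $u$ for $L_0$ and these data, and
\begin{equation}\label{EqLtwo}
 \|u(t)\|\le\kappa\big(\|u_0\|+\|w\|_{0,t}\big)+K\int_0^t\|f\|\,ds
 \qquad\text{for }t\in\clJ .
\end{equation}
\end{prop}

\begin{proof}
I) Let $u$ be any solution. Pairing~\eqref{EqWeak} with $z\in\cD$, we find
\[
 \tfrac{d}{dt}\langle Au,z\rangle
 =\langle f+(\partial_tA)u,z\rangle+\langle u,Mz\rangle-\omega(w,z).
\]
Let $t\in\clJ$ and $\phi_1\in\cD$. Take $\phi$ from Lemma~\ref{LemmaHomogeneous}
with $L_0\phi=0$ and $\phi(t)=\phi_1$. The product rule for
$\langle Au,\phi\rangle$ is justified by mollifying $\phi$ in time. Since
$\langle Au,\partial_t\phi\rangle+\langle u,M\phi\rangle=0$, it yields
\[
 \langle A(t)u(t),\phi_1\rangle=\langle A(0)u_0,\phi(0)\rangle
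 +\int_0^t\big(\langle f+(\partial_tA)u,\phi\rangle-\omega(w,\phi)\big)\,ds .
\]
We use Corollary~\ref{CorTrace} and the density of $\cD$ in $L^2(G)$ to infer
\[
 \eta\|u(t)\|\le\kappa\Big(\|u_0\|+\|w\|_{0,t}+\int_0^t(\|f\|+r\|u\|)\,ds\Big).
\]
Gronwall's inequality gives~\eqref{EqLtwo}, and hence uniqueness.

II) If $u_0\in\cD$, $f\in C_c^\infty(J,L^2(G))$, and
$w\in C_c^\infty(J,H^1(G))$, then $u=w+\phi$ is a solution, where
$L_0\phi=f-L_0w$ and $\phi(0)=u_0$ as in Lemma~\ref{LemmaHomogeneous}. Such data
are dense. For approximating data the solutions converge in $G_0$
by~\eqref{EqLtwo}, and~\eqref{EqWeak} passes to the limit because $M$ is closed
on $\cD$.
\end{proof}

\section{Regularity of solutions}
\label{SecRegularity}

We prove the following statement by induction on $m$. It asks less of $D$ than
Theorem~\ref{TheoremMain} does, which will allow us to take $D=\partial_tA$ at
order $m-1$.

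\begin{enumerate}[label=$(\mathrm P_m)$]
\item \emph{Let $G$ and $A$ be as in Theorem~\ref{TheoremMain}, let
$\|D\|_{F_{\max\{m,2\}}}\le r$, and let $(f,w,u^*)$ be a compatible triple of
order $m$ for $L$. Then there is a unique solution $u$ for $L$ and the data
$(f,w,u^*(0))$. It belongs to $G_m$ and satisfies $|(u-u^*)(0)|_m=0$ and}
\begin{equation}\label{EqMain}
 |u(t)|_m\le\Lambda(t):=\kappa\big(|u^*(0)|_m+\|w\|_{m,t}\big)+K\int_0^t|f|_m\,ds
 \qquad\text{\emph{for} }t\in\clJ .
\end{equation}
\end{enumerate}
We denote the special case $D=0$ by $(\mathrm P^0_m)$. Thus $(\mathrm P^0_0)$ is
Proposition~\ref{PropLtwo}. As $\kappa$ and $K$ may change from line to line and
$\Lambda$ is increasing, the expressions $\kappa\Lambda(t)$ and
$K\int_0^t\Lambda\,ds\le TK\Lambda(t)$ are again bounded by a function of the
form $\Lambda(t)$.

\begin{lem}\label{LemmaPerturbation}
For $m\in\N_0$, statement $(\mathrm P^0_m)$ implies $(\mathrm P_m)$.
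\end{lem}

\begin{proof}
The set $\mathcal Z=\{z\in G_m\colon|(z-u^*)(0)|_m=0\}$ is closed in $G_m$. For
$z\in\mathcal Z$, Lemma~\ref{LemmaProducts}(b) shows that $Dz\in H^m(J\times G)$
and that the derivatives of $D(z-u^*)$ up to order $m-1$ vanish at $t=0$. Hence
$(f-Dz,w,u^*)$ is compatible for $L_0$, and $(\mathrm P^0_m)$ provides a
solution $\cT z\in\mathcal Z$. The difference $\cT z_1-\cT z_2$ belongs to the
compatible triple $(D(z_2-z_1),0,0)$, so that
\[
 |(\cT z_1-\cT z_2)(t)|_m\le K\int_0^t|z_1-z_2|_m\,ds .
\]
Some power of $\cT$ is therefore a strict contraction, and the fixed point $u$
of $\cT$ is a solution for $L$. It satisfies
$|u(t)|_m\le\Lambda(t)+K\int_0^t|u|_m\,ds$, and Gronwall's inequality
gives~\eqref{EqMain}. Uniqueness follows in the same way from~\eqref{EqLtwo}.
\end{proof}

For the next three results we fix $m\ge1$ and assume $(\mathrm P_{m-1})$. We let
$D=0$, take a compatible triple $(f,w,u^*)$ of order $m$ for $L_0$, and write
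$u_0=u^*(0)$. Let $u$ be the solution from Proposition~\ref{PropLtwo}. We start
with the time derivative.

\begin{lem}\label{LemmaTime}
The functions $u$ and $\partial_tu$ belong to $G_{m-1}$, and
$|u(t)|_{m-1}+|\partial_tu(t)|_{m-1}\le\Lambda(t)$. We have
$\partial_t^pu(0)=\partial_t^pu^*(0)$ for $p\le m$. Moreover, $L_0u(t)=f(t)$ and
$u(t)-w(t)\in\cD$ for all $t\in\clJ$.
\end{lem}

\begin{proof}
The coefficient $\partial_tA$ lies in $F_{\mt-1}=F_{\max\{m-1,2\}}$ and has norm
at most $Cr$. Since $\partial_t(L_0u^*)=(L_0+\partial_tA)\partial_tu^*$, the
triple $(\partial_tf,\partial_tw,\partial_tu^*)$ is compatible of order $m-1$
for $L_0+\partial_tA$. By $(\mathrm P_{m-1})$ there is a solution $v\in G_{m-1}$
with $|(v-\partial_tu^*)(0)|_{m-1}=0$ and $|v(t)|_{m-1}\le\Lambda(t)$. For $v$,
the conditions~\eqref{EqWeak} become
\[
 \int_0^tv\,ds-w(t)+w(0)\in\cD,\qquad
 A(t)v(t)+M\int_0^tv\,ds=A(0)\partial_tu^*(0)+f(t)-f(0).
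\]
By~\eqref{EqTriple} we have $u_0-w(0)\in\cD$ and
$A(0)\partial_tu^*(0)-f(0)=-Mu_0$. So $\tilde u(t)=u_0+\int_0^tv\,ds$ satisfies
$\tilde u-w\in\cD$ and $L_0\tilde u=f$. Uniqueness gives $u=\tilde u$, and all
assertions follow.
\end{proof}

We turn to the tangential directions. Extend $\nu$ to a field
$n\in C_c^{\mt+1}(\R^3)^3$ and set
\[
 X_j=e_j-n_jn,\qquad Z_j=X_j\cdot\nabla\qquad\text{for }j\in\{1,2,3\},
\]
where $e_j$ is the $j$-th unit vector. Each $X_j$ is tangent to $\Gamma$ and
constant outside a compact set.

\begin{lem}\label{LemmaTangential}
The functions $Z_ju$ belong to $G_{m-1}$, and $|Z_ju(t)|_{m-1}\le\Lambda(t)$.
\end{lem}

\begin{proof}
I) We drop the index $j$. The flow $\Phi_h$ of $X$ consists of
$C^{\mt+1}$-diffeomorphisms of $\overline G$, which for $|h|\le1$ are
translations outside a fixed compact set. Hence $\Phi_h^*$, $\Phi_h^\sharp$, and
$a\mapsto a_{\Phi_h}$ are strongly continuous groups on $H^k(G)$ for
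$0\le k\le\mt$. They commute with $\partial_t$. By~\eqref{EqPullback},
$\Phi_h^*$ is bounded on $\cH$, and it leaves $\cD$ invariant because it
preserves compact supports in $G$. Differentiation in $h$ gives
\begin{equation}\label{EqFlow}
\begin{aligned}
 \Phi_h^*z-z&=\int_0^h\Phi_s^*\cL z\,ds,& \cL z&=Zz+(X')^{\mathsf T}z,\\
 \Phi_h^\sharp z-z&=\int_0^h\Phi_s^\sharp\cL^\sharp z\,ds,& \cL^\sharp z&=Zz+(\div X)z-X'z,\\
 A_{\Phi_h}-A&=\int_0^h\dot A_{\Phi_s}\,ds,& \dot A&=ZA+(\div X)A-X'A-A(X')^{\mathsf T}.
\end{aligned}
\end{equation}
For $z\in L^2(G)$ the first two identities hold in the sense of distributions.
The Jacobian matrix $X'$ belongs to $C_c^{\mt}(\R^3)$. So $\cL$ and $\cL^\sharp$
are bounded from $H^{k+1}(G)$ to $H^k(G)$ for $k\le\mt$, and
$|\dot A(t)|_{\mt-1}\le Cr$ for almost every $t$.

II) For $0<h\le1$ let $u_h=h^{-1}(\Phi_h^*u-u)\in G_{m-1}$ and
$w_h=h^{-1}(\Phi_h^*w-w)$. Then $u_h(t)-w_h(t)\in\cD$. Applying $\Phi_h^\sharp$
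to $L_0u=f$ and using~\eqref{EqPullback}, we get
$(A_{\Phi_h}\partial_t+M)\Phi_h^*u=\Phi_h^\sharp f$, and thus
\[
 L_0u_h=f_h:=h^{-1}(\Phi_h^\sharp f-f)-h^{-1}(A_{\Phi_h}-A)\,\Phi_h^*\partial_tu .
\]
Recall that $\partial_tu\in G_{m-1}$ and $\partial_t^pu(0)\in H^{m-p}(G)$ by
Lemma~\ref{LemmaTime}. As $h\to0$, formulas~\eqref{EqFlow},
Lemma~\ref{LemmaProducts}(b) with $l=\mt-1$, and dominated convergence in $t$
show that
\begin{align*}
 f_h&\to\cL^\sharp f-\dot A\,\partial_tu&&\text{in }H^{m-1}(J\times G),\\
 w_h&\to\cL w&&\text{in }W_{m-1},\\
 \partial_t^pu_h(0)&\to\cL\partial_t^pu^*(0)&&\text{in }H^{m-1-p}(G)\text{ for }p\le m-1 .
\end{align*}
Being a solution in $G_{m-1}$, the function $u_h$ forms a compatible triple of
order $m-1$ with $f_h$ and $w_h$. The estimate in $(\mathrm P_{m-1})$ therefore
applies to $u_h$ and to $u_h-u_{h'}$. It shows that $u_h$ converges in
$G_{m-1}$. The limit is $\cL u$ by~\eqref{EqFlow}, and
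\[
 |\cL u(t)|_{m-1}\le\kappa\big(|u^*(0)|_m+\|w\|_{m,t}\big)
 +K\int_0^t\big(|f|_m+|\partial_tu|_{m-1}\big)\,ds\le\Lambda(t).
\]
Since $Zu=\cL u-(X')^{\mathsf T}u$, the assertion follows from
Lemma~\ref{LemmaTime}.
\end{proof}

The remaining derivative is found by linear algebra.

\begin{prop}\label{PropNormal}
The solution $u$ belongs to $G_m$ and satisfies~\eqref{EqMain}. Consequently,
$(\mathrm P_{m-1})$ implies $(\mathrm P^0_m)$.
\end{prop}

\begin{proof}
I) Consider the first order operators
\[
 Yz=(Z_1z,Z_2z,Z_3z,Mz),\qquad
 \delta z=\sum_{j=1}^3\big((A\partial_jz)_j,(A\partial_jz)_{j+3}\big).
\]
At each point, $(Yz,\delta z)=\Sigma(A,n)\nabla z$ for a matrix $\Sigma(A,n)$
which is a polynomial in the values of $A$ and $n$. We claim that $\Sigma(A,n)$
is injective for every positive definite symmetric $A$ and every $n\in\R^3$.

Let $(p_1,p_2,p_3)\in(\R^6)^3$, standing for
$(\partial_1z,\partial_2z,\partial_3z)$, belong to the kernel. Put
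$p=\sum n_jp_j$. The components $Z_j$ give $p_j=n_jp$, so we may assume $n\ne0$.
The component $M$ gives $n\times p_E=n\times p_H=0$, that is, $p_E$ and $p_H$
are multiples of $n$. The component $\delta$ gives
$n\cdot(Ap)_E=n\cdot(Ap)_H=0$. Hence $Ap\cdot p=0$ and $p=0$, which proves the
claim.

The left inverse $(P,Q)=(\Sigma^{\mathsf T}\Sigma)^{-1}\Sigma^{\mathsf T}$ is a
smooth function of $(A,n)$. We insert $A(t,x)$ and $n(x)$.
Lemma~\ref{LemmaProducts}(c) and~\eqref{EqR} then yield
\begin{equation}\label{EqPQ}
 \|P\|_{F_{\mt}}+\|Q\|_{F_{\mt}}\le K,\qquad [P(t)]_{\mt-1}\le\kappa .
\end{equation}
All coefficients are Lipschitz and thus multiply $H^{-1}(J\times G)$. In this
space we obtain
\begin{equation}\label{EqLeftInverse}
 \nabla z=P\,Yz+Q\,\delta z\qquad\text{for all }z\in L^2(J\times G).
\end{equation}

II) We apply~\eqref{EqLeftInverse} to $z=\partial_tu$. The operator
$\Div z=(\div z_E,\div z_H)$ satisfies $\Div M=0$, so that
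$\Div(A\partial_tu)=\Div f$. It follows that
\[
 \rho:=\delta\partial_tu=\Div f-\sum_{j=1}^3
 \big(((\partial_jA)\partial_tu)_j,((\partial_jA)\partial_tu)_{j+3}\big),
\]
and therefore $\|\rho(t)\|_{m-1}\le C|f(t)|_m+K|\partial_tu(t)|_{m-1}$. As $Y$
commutes with $\partial_t$, identity~\eqref{EqLeftInverse} becomes
$\partial_t(\nabla u-PYu)=Q\rho-(\partial_tP)Yu$. An integration in time leads to
\begin{equation}\label{EqGradient}
 \nabla u(t)=P(t)Yu(t)+\nabla u_0-P(0)Yu_0
 +\int_0^t\big(Q\rho-(\partial_tP)Yu\big)\,ds
\end{equation}
for all $t\in\clJ$, both sides being continuous with values in $H^{-1}(G)$.

III) Because of $f(0)=L_0u^*(0)$, we have
$\|f(t)\|_{m-1}\le K_0|u^*(0)|_m+C\int_0^t|f|_m\,ds$. The equation
$Mu=f-A\partial_tu$, estimate~\eqref{EqR}, and Lemmas~\ref{LemmaTime}
and~\ref{LemmaTangential} now show that $Yu\in C(\clJ,H^{m-1}(G))$ and
$\|Yu(t)\|_{m-1}\le\Lambda(t)$. By~\eqref{EqPQ} and
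Lemma~\ref{LemmaProducts}(b), the right-hand side of~\eqref{EqGradient} belongs
to $C(\clJ,H^{m-1}(G))$, and
\[
 \|\nabla u(t)\|_{m-1}\le\kappa\Lambda(t)+\kappa|u^*(0)|_m
 +K\int_0^t\big(|f|_m+\Lambda\big)\,ds .
\]
The right-hand side is again bounded by a function of the form $\Lambda(t)$.
Together with Lemma~\ref{LemmaTime}, this gives $u\in G_m$,
$|(u-u^*)(0)|_m=0$, and~\eqref{EqMain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremMain}]
Proposition~\ref{PropLtwo}, Lemma~\ref{LemmaPerturbation}, and
Proposition~\ref{PropNormal} establish $(\mathrm P_m)$ for all $m\in\N_0$. We
apply it to the triple from Lemma~\ref{LemmaTriple} and obtain the unique
solution $u\in G_m$ of~\eqref{IBVP}. In~\eqref{EqMain} we insert the bound for
$|u^*(0)|_m$ from that lemma, estimate~\eqref{EqLift}, and the Cauchy--Schwarz
inequality
\[
 \int_0^t|f|_m\,ds\le(2\gamma)^{-1/2}e^{\gamma t}\|f\|_{H^m_\gamma}.
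\]
Multiplying by $e^{-\gamma t}$ and squaring, we arrive at the asserted estimate,
since $\kappa^2$ is bounded by a constant of the form $K_0+TK$.
\end{proof}

\end{document}
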